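\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\MM{\mathcal{M}}
\def\FF{\mathcal{F}}
\def\RR{\mathcal{R}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Connected approximations of random reflectors]{Connected approximations of random reflectors with the fewest reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random reflector on a line is a Markov kernel that turns an incoming light ray into an outgoing one. Angel, Burdzy and Sheffield approximated every symmetric kernel that keeps the point of incidence fixed by disconnected mirrors with two reflections. They conjectured that connected mirrors can do the same with four.

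We find the least number of reflections that connected mirrors need. For these kernels it is two. We then allow the ray to leave at a different point. We prove that \emph{every} symmetric kernel is a limit of connected mirrors with four reflections, and that three are not enough.
\end{abstract}

\maketitle

\section{Introduction}

How many times must light bounce off a mirror made of a single piece, if the mirror is to imitate a given random law of reflection? A system of mirrors in the plane acts on light rays as an involution that preserves the cosine measure, so any limit of such systems is a symmetric Markov kernel. Angel, Burdzy and Sheffield \cite[Thm.~2.3]{ABS} proved a converse for \emph{local} kernels, those that return the ray at the point where it entered. Most rays reflect twice in their construction, but the mirrors are disconnected. They conjectured that the mirrors can be made connected at the price of four reflections \cite[Conj.~2.5]{ABS}.

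Theorem \ref{local} shows that there is no price. Two reflections from a simple polygonal line suffice for every local symmetric kernel, and one reflection from a connected mirror does not. Our main result, Theorem \ref{general}, removes the assumption of locality. Four reflections from a simple polygonal line suffice for every symmetric kernel, and three reflections from a connected mirror do not. In particular, one curve can shuffle both the positions and the directions of rays according to any measure preserving involution, however wild, with any desired accuracy and only four bounces.

The closest earlier work besides \cite{ABS} is that of Plakhov \cite{P1,P2}, who characterized the scattering laws of rough convex bodies. These laws are local, and he obtains them by digging hollows, so connected approximations of local kernels are due to him. The theorem of \cite{P1} does not count reflections. As we understand the construction, it relays a ray between two small reflectors on the wall of a larger hollow and uses four reflections, so we do not regard the case $k=4$ of Theorem \ref{local}(i) as new. We use the idea of such a relay for Theorem \ref{general}(i). Cavities with small openings, and their packing in the holes of a Cantor set, come from \cite{ABS,P1}. See \cite{Fer} for random billiards derived from microstructure, \cite{R} for a survey, and \cite{PTT} for counts of reflections in problems about parallel beams.

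The hardest part of the paper is the proof that three reflections do not suffice. Its topological input is a property of lines of sight known from the study of visibility graphs of polygons, where it is called the double-X property \cite[Sect.~5.3]{B}; see also \cite{DKMW}.

Section \ref{main} contains the precise statements, and Section \ref{det} the short proofs. The mirrors are built in Sections \ref{spiral} and \ref{wall}. Sections \ref{sight} and \ref{three} prove that four reflections are necessary.

\section{The main results and open problems}\label{main}

We work in the setting of \cite{ABS}. Let $L_*$ be the horizontal axis, identified with $\R$. A point $\ga=(x,\al)$ of $D=\R\times(-\pi,0)$ stands for the ray that starts at $x\in L_*$ in the direction $e(\al)=(\cos\al,\sin\al)$. Put
\[
\Lambda(dx,d\al)=|\sin\al|\,dx\,d\al=dx\,dv,\qquad v=\cos\al .
\]
The class $\MM_2$ consists of the sets $M\subset\R^2$ with the following properties.

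\medskip
(M1) $M$ lies strictly below $L_*$.

(M2) The part of $M$ in any strip $|x_1|\le k$ is a finite union of compact $C^3$ curves.

(M3) These curves meet only at endpoints and form no cusps. Each is a segment or has nowhere vanishing curvature.

(M4) Almost every ray in $D$ comes back to $L_*$ after finitely many specular reflections from $M$.
\medskip

Rays that touch a curve tangentially or hit an endpoint form a null set and are discarded. If the ray $\ga$ comes back at $y$ moving in the direction $-e(\beta)$, we write $K\ga=(y,\beta)$.

We use two standard facts about billiards (\cite[Thm.~3.1 and Sect.~7.1]{T}; see also \cite{CM} and \cite[Prop.~2.1, Thm.~2.2]{ABS}). First, let $\ell$ be arc length on a curve and let $\varphi$ be the angle of incidence. The measure $\cos\varphi\,d\ell\,d\varphi$ is preserved when rays are followed from one curve to another. In particular, $K$ is an involution preserving $\Lambda$. Second, almost every ray that enters a bounded polygon through a side returns to that side after finitely many reflections.

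For a Markov kernel $\P$ on $D$ let $\nu(d\ga,d\ga')=\Lambda(d\ga)\P(\ga,d\ga')$. We call $\P$ \emph{symmetric} if $\nu$ is invariant under the exchange of $\ga=(x,\al)$ and $\ga'=(y,\beta)$. We call it \emph{local} if $\nu$ is carried by $\{x=y\}$.

\begin{definition}
Sets $M_n\in\MM_2$ with maps $K_n$ \emph{converge to} $\P$ if
\begin{equation}\label{conv}
\int_D f(\ga,K_n\ga)\,\Lambda(d\ga)\longrightarrow\int_{D^2}f\,d\nu
\end{equation}
for all continuous $f$ with compact support in $D^2$. They converge \emph{with $k$ reflections} if, in addition, all rays outside a set of $\Lambda$ measure $1/n$ reflect from $M_n$ exactly $k$ times.
\end{definition}

Every limit kernel is symmetric. By a \emph{polygonal line} we mean a simple curve, unbounded in both directions, made of a locally finite family of segments.

\begin{theorem}\label{local}
(i) Let $\P$ be symmetric and local, and let $k\ge2$. There are polygonal lines $M_n\in\MM_2$ with $M_n\subset\{-1/n<x_2<0\}$ that converge to $\P$ with $k$ reflections.

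(ii) There is a symmetric local kernel $\P$ with the following property. If connected sets $M_n\in\MM_2$ converge to $\P$, then in every compact subset of $D$ the measure of the rays that reflect only once tends to $0$.
\end{theorem}

Thus the question whether one reflection suffices \cite[Problem~2.6]{ABS} has a negative answer for connected mirrors. We do not consider it for disconnected ones.

\begin{theorem}\label{general}
(i) Let $\P$ be any symmetric kernel and let $k\ge4$. There are polygonal lines $M_n\in\MM_2$ that converge to $\P$ with $k$ reflections.

(ii) There are a symmetric kernel $\P$, a compact set $Q\subset D$ and $\eps_0>0$ such that, whenever connected sets $M_n\in\MM_2$ converge to $\P$,
\[
\liminf_{n\to\infty}\Lambda\{\ga\in Q:\ \ga\text{ reflects from $M_n$ at least four times}\}\ge\eps_0 .
\]
\end{theorem}

\begin{remark}
The mirrors in Theorem \ref{general}(i) cannot be confined to thin strips. If $M_n\subset\{-1/n<x_2<0\}$, then a ray with $x<c<y$ has to cross the segment $\{c\}\times(-1/n,0)$. Such rays have measure at most $2/n$, so the limit is local. The two lower bounds assume nothing about the depth or the length of the mirrors.
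\end{remark}

Some nontrivial kernels need only one reflection from a connected mirror. The retroreflector is an example, by the mushroom construction in \cite{P3}.

\begin{problem}
Describe all kernels that are limits of connected mirrors with one reflection.
\end{problem}

\begin{problem}
Does Theorem \ref{local}(i) hold for some fixed $k$ with graphs of functions in place of polygonal lines?
\end{problem}

\section{Deterministic reflections}\label{det}

We begin by replacing a kernel with a finite list of transpositions. Rectangles and translations in $D$ refer to the coordinates $(x,v)$.

\begin{lemma}\label{pairs}
Let $\P$ be symmetric. For each $n$ there is a finite family $\FF_n$ of pairs $(U,V)$ of relatively compact rectangles in $D$, all disjoint, with $V$ a translate of $U$, such that \eqref{conv} holds whenever
\[
\sum_{(U,V)\in\FF_n}\Lambda\{\ga\in U:K_n\ga\notin V\}\longrightarrow0 .
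\]
If $\P$ is local, then $U$ and $V$ lie over the same interval $[i/n,(i+1)/n)$ of $L_*$.
\end{lemma}

\begin{proof}
Tile $D_n=[-n,n)\times[-1+1/n,1-1/n)$ by squares $C_i$ with side $1/n$ and centers $c_i$. Let $\nu_{ij}=\nu(C_i\times C_j)$. Then $\nu_{ij}=\nu_{ji}$ and $\sum_j\nu_{ij}\le\Lambda(C_i)$. Cut from $C_i$ disjoint horizontal strips $C_{ij}$ of areas $\nu_{ij}$. Pair $C_{ij}$ with $C_{ji}$ for $i<j$, pair the lower half of $C_{ii}$ with its upper half, and omit the empty pairs.

Since $K_n$ is a measure preserving involution, the hypothesis says that it maps every $C_{ij}$ into $C_j$, apart from a set of total measure $o(1)$. Let $C\subset D$ be compact, with a compact neighborhood $C'$. For large $n$, the part of $C$ not covered by the strips has measure at most $\nu(C'\times(D\setminus D_n))=o(1)$. By uniform continuity of $f$, both sides of \eqref{conv} therefore differ by $o(1)$ from $\sum\nu_{ij}f(c_i,c_j)$.
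\end{proof}

A \emph{wall point} is an interior point of one of the curves of $M$, together with a choice of side. A segment \emph{leaves} a wall point if it starts there, transversally to the curve and on the chosen side.

\begin{lemma}\label{empty}
Let $M\in\MM_2$ be connected. Suppose that a simple closed polygon meets $M$ only at vertices, and that at each such vertex both edges leave the same wall point. Then no point of $M$ lies inside the polygon.
\end{lemma}

\begin{proof}
Cut off these vertices by short segments. The result is a Jordan curve disjoint from $M$. The set $M$ is connected, and it is unbounded by (M4), so it lies outside this curve. Now let the cuts shrink.
\end{proof}

The \emph{fan} of a wall point $p$ is the set of rays in $D$ that are first reflected at $p$. Lemma \ref{empty}, applied to triangles, shows that for connected $M$ the directions of the rays in a fan form an interval.

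\begin{proof}[Proof of Theorem \ref{local}(ii)]
Let $\P$ send $(x,v)$ to $(x,v-1)$ if $v>0$ and to $(x,v+1)$ if $v<0$. It is symmetric and local, and $|\al-\beta|\ge1$ holds $\nu$-almost everywhere. Fix a bounded open interval $X\subset L_*$. The open set $\{x,y\in X,\ |\al-\beta|>1/2\}$ carries all the $\nu$ measure of $\{x\in X\}$. So all rays starting in $X$, except for a set of measure $o(1)$, return to $X$ with $|\al-\beta|>1/2$.

Let $G_n$ be the set of rays that start in $X$ and return to $X$ after one reflection. At a wall point, the directions leading straight to $X$ form an interval. The rays of $G_n$ use the intersection of this interval with its mirror image, which is an interval symmetric about the normal. Since $|\al-\beta|=2|\varphi|$ and the measure is $\cos\varphi\,d\ell\,d\varphi$, a proportion at least $\sin(1/4)$ of $G_n$ has $|\al-\beta|\le1/2$. Hence $\Lambda(G_n)\to0$.
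\end{proof}

\section{Spiral reflector}\label{spiral}

In this section we transpose finitely many bundles of light with two reflections from a single curve. In each pair of mirrors, one is much closer to the opening than the other. The pairs do not obstruct each other because they are arranged along a rapidly growing spiral.

A \emph{cell} is a closed region in $\{x_2\le0\}$, bounded by a simple polygon, whose intersection with $L_*$ is one of its sides. This side is the \emph{opening}, and the other sides are mirrors. A cell with opening $O$ defines a measure preserving involution $K$ of $O\times(-\pi,0)$.

\begin{lemma}\label{cell}
Let $I_1,J_1,\dots,I_m,J_m$ be disjoint compact intervals in $(-\pi,0)$ with $\int_{I_j}\sin\al\,d\al=\int_{J_j}\sin\al\,d\al$, and let $\eta>0$. There is a cell with opening $O$ such that, outside a set of measure $\eta|O|$, every ray in $O\times I_j$ reflects exactly twice and is mapped into $O\times J_j$, for $j=1,\dots,m$.
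\end{lemma}

\begin{proof}
The statement is symmetric in $I_j$ and $J_j$, so we assume that $I_j$ precedes $J_j$. We use polar coordinates about the origin.

\medskip\noindent{\it Step 1}. We treat one pair $I,J$ and rays that start at the origin. Let $b:I\to J$ be the decreasing bijection for which $\cos\al+\cos b(\al)$ is constant. Let $r>0$ solve
\[
\frac{r'(\al)}{r(\al)}=\cot\frac{b(\al)-\al}{2},\qquad\al\in I .
\]
The \emph{near mirror} is the curve $p(\al)=r(\al)e(\al)$. Its tangent has direction $(\al+b(\al))/2$, so it turns the ray of direction $\al$ into a half-line of direction $b(\al)$. Along this half-line the polar angle $\theta$ increases from $\al$ to $b(\al)$, and the logarithmic derivative of the radius is $\cot(b(\al)-\theta)$. For $\theta\in I$ with $\theta\ge\al$ we have
\[
\pi>b(\al)-\theta\ge b(\theta)-\theta>(b(\theta)-\theta)/2>0 .
\]
So the half-line passes strictly between the origin and the rest of the near mirror.

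For large $R$, the \emph{far mirror} is the curve $z(\al)=p(\al)+t(\al)e(b(\al))$, where $t$ is determined by $r+t+|z|=2R$. Explicitly,
\[
t=\frac{2R(R-r)}{2R-r+r\cos(b-\al)},
\]
so $z/R\to e(b)$ in $C^1$ as $R\to\infty$. Differentiating $r+t+|z|=2R$ and using $(e(\al)-e(b))\cdot p'=0$, we get $(e(b)+z/|z|)\cdot z'=0$. Thus the far mirror sends the ray back to the origin. The resulting angle is $\beta=b_R(\al):=\arg z(\al)$, and $b_R\to b$ in $C^1$.

\medskip\noindent{\it Step 2}. We join all the mirrors into one curve. List the $2m$ intervals in increasing order as $\Theta_1,\dots,\Theta_{2m}$, and let $L$ be large. For a pair $I=\Theta_i$, $J=\Theta_l$, take the two mirrors of Step 1 with $R=L^{l-i}$ and dilate them by $L^i$. For every $i$, the $i$-th mirror is now a polar graph at a distance of order $L^i$ from the origin, over an interval that tends to $\Theta_i$ as $L\to\infty$. Join the end of each mirror to the beginning of the next one by an outward radial segment followed by a circular arc centered at the origin.

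Fix $\delta>0$. In the interior of each $I$ choose a compact interval $I'$ that carries all but a proportion $\delta$ of its measure. We claim that for large $L$, a ray from the origin with $\al\in I'$ meets the curve only at its two intended reflection points.

The first and last legs are radial, so the claim is clear for them. By Step 1, the middle leg avoids the rest of mirror $i$ and the radial segment after it. Since $b(I')$ is a compact subset of the interior of $J$, the middle leg stays within distance $O(L^i)$ of the origin until its polar angle has entered $J$ by a fixed margin. All other pieces in this range of angles are at a distance of order at least $L^{i+1}$. After that, the only piece it can meet is mirror $l$. Near that mirror the leg is almost radial and the mirror is almost circular, so they meet just once. This proves the claim.

\medskip\noindent{\it Step 3}. We replace the origin by a small opening. The two reflections define a smooth map $(x,\al)\mapsto(y,\beta)$ near $\{0\}\times I'$. It preserves $\Lambda$, and $y(0,\al)=0$. Hence
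\[
\Big|\frac{\partial y}{\partial x}(0,\al)\Big|=\frac{|\sin\al|}{|b_R'(\al)\sin b_R(\al)|}.
\]
The right side tends to $1$ uniformly as $R\to\infty$. Fix $L$ so large that it is less than $1+\delta$, that $b_R(I')$ lies in the interior of $J$, and that the claim of Step 2 holds.

Join the two ends of the curve to $(-\eps,0)$ and $(\eps,0)$ by segments, and let $O=[-\eps,\eps]$. We obtain a simple closed curve. For small $\eps$, the rays with $|x|\le(1-\delta)\eps$ and $\al\in I'$ have $|y|\le(1-\delta^2)\eps$ and $\beta$ in the interior of $J$. By compactness they avoid the other pieces of the curve of Step 2. They also avoid the two new segments. Indeed, their first and last legs have an endpoint inside $O$ and a direction strictly between those of the segments, and their middle legs stay at a positive distance from the segments.

These rays form a compact set, and their reflections are transversal. So almost all of them still reflect exactly twice and end in $O\times J$ if the curved pieces are replaced by sufficiently fine inscribed polygons. The remaining rays of $\bigcup_jO\times I_j$ have measure at most $4\delta|O|$.
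\end{proof}

\section{Reflector cells along a wall}\label{wall}

We now cover a segment with small cells. The \emph{marginal} of a set $U\subset D$ is the projection to $L_*$ of the restriction of $\Lambda$ to $U$.

\begin{proposition}\label{coat}
Let $X\subset L_*$ be a bounded open interval and let $Z$ be an open planar set containing $X$. Let $U_1,V_1,\dots,U_m,V_m$ be disjoint Borel subsets of $X\times(-\pi,0)$ such that $U_j$ and $V_j$ have the same marginal. Let $k_1,\dots,k_m\ge2$ and $\eta>0$. There are finitely many disjoint cells in $Z$, with openings in $X$, such that the following holds outside a set of rays of measure $\eta$. Every ray in $U_j$ enters a cell, reflects there exactly $k_j$ times and is mapped into $V_j$, and the same is true with $U_j$ and $V_j$ exchanged.
\end{proposition}

\begin{proof}
\noindent{\it Step 1}. We recall the packing argument of \cite{ABS,P1}. Let $H$ be a cell and let $Y\subset X$ be an open interval. There is $c>0$, depending only on $H$, such that a proportion $c$ of any finite union of compact intervals can be covered by the openings of disjoint and arbitrarily small homothetic copies of $H$. Apply this repeatedly, each time to a compact part of what is still uncovered in $Y$, of at least half its length. This part is at a positive distance from the earlier copies, so the new copies can be made to avoid them. After finitely many rounds we have disjoint copies of $H$ in $Z\cap(Y\times\R)$ whose openings cover all but an arbitrarily small part of $Y$.

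\medskip\noindent{\it Step 2}. Suppose that all $k_j=2$. In the coordinate $v$, the sections of the $2m$ sets over a point $x$ form a tuple of disjoint subsets of $(-1,1)$ whose lengths agree in pairs. Among such tuples, those made of finite unions of compact intervals are dense in $L^1$. The tuple is a measurable function of $x$, so it can be approximated in $L^1$ by a step function with values of this special kind. By cutting the intervals and removing short gaps, we may assume that each value splits into pairs of intervals as in Lemma \ref{cell}.

For each interval $Y$ of constancy, take the cell given by Lemma \ref{cell} and pack its copies along $Y$. The resulting map exchanges the approximating sets up to an arbitrarily small measure. As it preserves measure, it also exchanges $U_j$ and $V_j$ up to an arbitrarily small measure.

\medskip\noindent{\it Step 3}. We finish by induction on $\max k_j$. It is enough to extend Lemma \ref{cell} so that the $j$-th pair uses $k_j$ reflections, since Step 2 then applies unchanged.

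Start with the cell built for that lemma. If $k_j\ge3$, apply the induction hypothesis to each edge of the $j$-th far mirror in place of $X$. Use $k_j-1$ reflections, and pair small rectangles with their images under $v\mapsto-v$, which is the specular law. The new cells are attached on the outside of the old one, in thin disjoint neighborhoods of the open edges, so the union is again a cell. Outside a set of arbitrarily small measure, a ray that reaches such an edge leaves it after $k_j-1$ reflections, with position and direction arbitrarily close to the old ones. So the rays retained in the proof of Lemma \ref{cell} still end in $O\times J_j$, up to an arbitrarily small measure.
\end{proof}

To \emph{coat} a segment of a polygonal line is to replace the openings of these cells by their other sides. We always take thin disjoint sets $Z$ for different segments, so that the result is again a polygonal line. Note also that any Borel set of rays splits into two halves with the same marginal, by cutting each section at its median.

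\begin{proof}[Proof of Theorem \ref{local}(i)]
Coat each interval $X=(i,i+1)$ of $L_*$. Use the pairs of $\FF_n$ that lie over $X$, and one more pair formed by the two halves of the rest of $X\times(-\pi,0)$. Take all $k_j=k$, take $\eta=2^{-|i|}/(4n)$, and let $Z\subset X\times(-\frac1{2n},\frac1{2n})$. The exceptional rays have total measure less than $1/n$.

Now lower the resulting line by $t\in(0,\frac1{2n})$. It then belongs to $\MM_2$, because almost every ray either hits a horizontal piece or enters a cell. Lowering conjugates $K$ by the measure preserving map $(x,\al)\mapsto(x-t\cot\al,\al)$. For small $t$ this changes the rectangles of $\FF_n$ by sets of total measure less than $1/n$. Lemma \ref{pairs} completes the proof.
\end{proof}

For a general kernel we coat the wall of a large basin. A ray will visit one cell, cross the basin, and visit a second cell.

\begin{proof}[Proof of Theorem \ref{general}(i)]
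Fix $n$. For each $(U,V)\in\FF_n$, cut both rectangles into six equal horizontal strips. The closed range of directions of a strip meets those of at most three strips of the other rectangle. By Hall's theorem, the strips of $U$ can be matched with those of $V$ so that partners have disjoint closed ranges of directions. Let $(U_l,V_l)$, $l=1,\dots,m$, be all the new pairs, and let $\mu_l=\Lambda(U_l)=\Lambda(V_l)$.

Take a regular polygon centered at the origin, with two vertices at $(\pm R,0)$, and let $\Gamma$ be the lower half of its boundary. Fix the number of sides so that each subtends less than a third of the least angular gap between partners. For large $R$, a ray of $U_l$ and a ray of $V_l$ always hit $\Gamma$ on distinct nonadjacent sides.

Let $\sigma$ be arc length on $\Gamma$. Let $f_l(\sigma)$ and $g_l(\sigma)$ be the densities of the points where $U_l$ and $V_l$ hit $\Gamma$. Both have integral $\mu_l$. Both are $O(1/R)$, because a bounded interval of $L_*$ subtends an angle $O(1/R)$ from $\Gamma$. The invariant measure on chords from $\sigma$ to $\sigma'$ has density
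\[
w(\sigma,\sigma')=\frac{\cos\varphi\,\cos\varphi'}{\text{length of the chord}},
\]
which is at least $c/R$ on distinct nonadjacent sides. So we can fix $R$ such that
\[
\chi_l(\sigma,\sigma'):=\frac{f_l(\sigma)g_l(\sigma')}{\mu_l\,w(\sigma,\sigma')}<\frac1m ,
\]
where $\chi_l=0$ if the numerator vanishes.

For large $t$, let $G_l$ be the set of chords from $\sigma$ to $\sigma'$ such that the fractional part of $t(\sigma+\sigma')$ lies in
\[
\Big[\frac{l-1}m,\ \frac{l-1}m+\chi_l(\sigma,\sigma')\Big).
\]
Let $G_l^*$ be the set of reversed chords. These $2m$ sets are disjoint, since $f_l$ and $g_l$ have disjoint supports. As $t\to\infty$ the fractional parts equidistribute, so the density of the terminal points of $G_l$ tends to $\int w\chi_l\,d\sigma=g_l(\sigma')$, pointwise and boundedly. Likewise, the density of the terminal points of $G_l^*$ tends to $f_l$.

Regard $U_l,V_l,G_l,G_l^*$ as disjoint sets of rays arriving at $\Gamma$. Take $t$ large and remove sets of small measure, so that on $\Gamma$ the marginal of $U_l$ equals that of $G_l^*$, and the marginal of $V_l$ equals that of $G_l$. Coat the sides of $\Gamma$, keeping the cells below $L_*$, with the following pairs:
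\begin{itemize}
\item $U_l$ and $G_l^*$, with $2$ reflections;
\item $G_l$ and $V_l$, with $k-2$ reflections;
\item the two halves of the set of all other rays that arrive directly from $L_*$, with $k$ reflections.
\end{itemize}
Recall that an outgoing ray is recorded by its reversal. So, up to an arbitrarily small measure, a ray of $U_l$ leaves its first cell along a chord in $G_l$, and leaves its second cell along the reversal of a ray in $V_l$. It makes $k$ reflections in all.

Extend $\Gamma$ by the two half-lines $L_*\setminus(-R,R)$. Coat their unit intervals, with summable errors, so that rays reflect there $k$ times. All errors together can be made smaller than $1/n$. Finally, lower the line slightly as in the previous proof. The coated basin is a bounded polygon, so the line belongs to $\MM_2$, and Lemma \ref{pairs} applies.
\end{proof}

\section{Lines of sight}\label{sight}

Let $M\in\MM_2$ be connected, and let $\Omega$ be the component of $\R^2\setminus M$ that contains $L_*$. Since $M$ is closed, connected and unbounded, $\Omega$ is simply connected. From now on we consider only wall points that face $\Omega$. The point at infinity, approached through the upper half-plane, is called the \emph{sky}.

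The wall points and the sky are distinct accessible boundary points of $\Omega$. A conformal map of $\Omega$ onto a disc sends distinct accessible points to distinct points of the circle, and crosscuts to crosscuts \cite[Chap.~2]{Po}. This puts them in a cyclic order. Removing the sky gives a linear order $<$ of the wall points, running from left to right.

A wall point $p$ \emph{sees} a wall point $q$ if the open segment $pq$ lies in $\Omega$ and leaves both. It sees the sky along any half-line in $\Omega$ that leaves $p$ and crosses $L_*$. Since a crosscut separates the disc, we have the following facts.

\medskip
(S1) Two crosscuts whose ends alternate in the cyclic order intersect. Two straight crosscuts with four distinct ends that do not alternate are disjoint.

(S2) As a direction at $p$ turns counterclockwise, the point seen moves forward in the cyclic order, without passing $p$.
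\medskip

The next lemma is the double-X property in our setting.

\begin{lemma}\label{X}
Let the wall points $p,r,s,q_1,q,q_2$ occur in this cyclic order. If $q$ sees $p$ and $s$, and $r$ sees $q_1$ and $q_2$, then $r$ sees $q$.
\end{lemma}

\begin{proof}
By (S1), $rq_1$ crosses $sq$ at a point $z_1$, and $rq_2$ crosses $pq$ at a point $z_2$. Also, $rq_1$ misses $pq$, and $rq_2$ misses $sq$. So $rz_1qz_2$ is a simple quadrilateral. By Lemma \ref{empty} it has no point of $M$ inside, so its angles at $r$ and $q$ are less than $\pi$. If its angle at $z_1$ exceeded $\pi$, the segment $z_1q_1$ would enter it and could not leave, and $q_1$ would be inside. The same holds at $z_2$. So the quadrilateral is convex and contains the diagonal $rq$.
\end{proof}

\section{A kernel that needs four reflections}\label{three}

After its first reflection, a fan lights up a stretch of the mirror. We design a kernel for which certain fans must not share a second reflection point, and we use Lemma \ref{X} to show that they have to. The main work is to prove that the rays spoiled in this way do not have negligible measure.

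Put $u=-\cot\al$, an increasing function of $v$. The ray $(x,u)$ follows the half-line $\{(x+ut,-t):t\ge0\}$. For $i=1,\dots,20$ let
\[
Q_i=\{2i\le x\le2i+1,\ \ 2i\le100v\le2i+1\},\qquad Q=\bigcup_iQ_i .
\]
Rays in $Q_i$ have \emph{class} $i$. Half-lines of different classes diverge below $L_*$.

Let $N$ be a positive integer, $h=1/(4N)$ and $\xi=x-u$. A ray in $Q$ has \emph{type}
\[
\tau=-3,\ 3,\ -2,\ 2\qquad\text{according as}\qquad\lfloor\xi/h\rfloor\equiv0,\ 1,\ 2,\ 3\pmod4 .
\]
Its \emph{target} is the class $i+\tau$, taken modulo $20$. Let $Q_{i,\tau}$ be the set of rays of class $i$ and type $\tau$. All these sets have measure $1/400$. The kernel $\P_N$ sends a ray in $Q_{i,\tau}$ to a random ray in $Q_{i+\tau,-\tau}$, with distribution proportional to $\Lambda$, and fixes the rays outside $Q$. It is symmetric.

Given a mirror, call $\ga\in Q_{i,\tau}$ \emph{good} if it reflects at most three times and $K\ga\in Q_{i+\tau,-\tau}$. The other rays of $Q$ are \emph{bad}. If $\ga$ is good, then so is $K\ga$.

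\begin{proposition}\label{key}
There is $N$ such that, for every connected $M\in\MM_2$, the bad rays have measure at least $e^{-N}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
Take $\P=\P_N$ and $\eps_0=e^{-N}$. The sets $Q_{i,\tau}$ are relatively compact and have null boundaries. So \eqref{conv} implies that the rays in $Q_{i,\tau}$ not mapped into $Q_{i+\tau,-\tau}$ have measure $o(1)$. All other bad rays reflect at least four times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that for every $N$ there is a connected mirror whose bad rays have measure less than $e^{-N}$. We let $N\to\infty$. The constants $c,C>0$, and those implied by $\asymp$, do not depend on $N$.

\medskip\noindent{\it Step 1}. We organize the rays into one-parameter families along which the type changes periodically.

For $i=0,\dots,20$, choose a ray that hits $M$ at a wall point $w_i$ and has both $x$ and $100v$ within $1/8$ of $2i+3/2$. Call its initial segment a \emph{marker}. Extend the markers, and the initial segments of the rays in $Q$, vertically upwards from $L_*$. They become crosscuts ending at the sky, and each marker is disjoint from all the others. Hence $w_0<\dots<w_{20}$, and a ray of class $i$ is first reflected in the arc $A_i=(w_{i-1},w_i)$. Let $A_0$ and $A_{21}$ be the arcs before $w_0$ and after $w_{20}$.

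By reversal, the last reflection of a good ray lies in the arc of its target. So a good ray reflects two or three times. Write $q(\ga)$ for the second reflection point of $\ga$. If $\ga$ is good, then at least one of $\ga$ and $K\ga$ has its second reflection outside the arc of its own class. Hence there is $a\in\{0,\dots,21\}$ such that
\[
\RR=\{\ga\in Q:\ \text{the class of $\ga$ is not $a$, and }q(\ga)\in A_a\}
\]
has measure at least $c$. Passing to a subsequence, we assume that $a$ does not depend on $N$.

The \emph{row} of a wall point $p$ is the part of its fan that lies in $\RR$. All rays in a row have the same class. If $p=(p_1,-d)$, its fan is a segment of the line $x+ud=p_1$, and we parametrize it by $\xi$. As $\xi$ grows, the direction from $p$ to $(x,0)$ turns clockwise, and the reflected direction turns counterclockwise. By (S2), the rows are intervals, apart from a null set of rays that we ignore, and
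\begin{equation}\label{mono}
q(\ga)\text{ is strictly increasing in $\xi$ along every row.}
\end{equation}
Let $S$ be the shift of $\xi$ by $h$ along a fan.

A fan with a nonempty row is long. Indeed, for a ray in the row, the segment $pq$ crosses a marker at some point $z$, by (S1). The points $p$ and $z$, and the starting points of the ray and of the marker, are the vertices of a convex quadrilateral. By Lemma \ref{empty}, the fan contains rays from all interior points of its side on $L_*$. So the fan has $\xi$-length at least $3/8$.

Since $x=p_1-ud$ and $\xi=p_1-(1+d)u$, we have
\[
dx\,du=g_p(\xi)\,d\xi\,d\ell(p),\qquad g_p=\frac{|p_1'-ud'|}{1+d},
\]
where primes are derivatives in $\ell$. The function $g_p$ is positive and affine on the fan. Let $F_p$ be the part of the fan within $\xi$-distance $1$ of the row, and let $m(p)=\sup_{F_p}g_p$. The length of $F_p$ is between $3/8$ and $C$, so $\int_{F_p}g_p\,d\xi\ge c\,m(p)$. The sets $F_p$ are disjoint and lie in a fixed bounded part of the $(x,u)$-plane, where $\Lambda\asymp dx\,du$. Therefore $\int m\,d\ell\le C$.

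It follows that the rays within $\xi$-distance $jh$ of an end of their row have measure at most $Cjh$. Let $\RR^\circ$ consist of the rays at distance more than $h$ from both ends of their row. Since $g_p$ is positive and affine,
\begin{equation}\label{dens}
c\,m(p)/N\le g_p\le m(p)\quad\text{on }\RR^\circ ,
\end{equation}
and $g_p$ changes by a factor of at most $2$ between $\ga$ and $S\ga$ when both are in $\RR^\circ$.

We say that \emph{typical} rays of a subset of $\RR$ have some property if the measure of the exceptions tends to $0$ as $N\to\infty$. Typical rays are good. For fixed $j$ and typical $\ga$, the ray $S^j\ga$ lies in $\RR^\circ$ and has any given property of typical rays. If $\ga\in\RR$ is good and its target is not $a$, then it reflects three times, $K\ga\in\RR$, and
\begin{equation}\label{flip}
q(K\ga)=q(\ga).
\end{equation}
Since $K$ preserves measure, typical properties pass to such $K\ga$ as well. We will use only a bounded number of these operations.

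By applying a power of $S$ and then $K$, we can pass from class $i$ to class $i\pm3$, unless the latter is $a$. Steps of $\pm3$ form a cycle through all twenty classes, and it stays connected when one class is removed. Since $\Lambda(\RR)\ge c$, the measure of $\RR\cap Q_i$ cannot tend to $0$ for any $i\ne a$.

Choose $i_0\in\{0,10\}$ such that $a$ is not among $i_0+1,\dots,i_0+10$. Call these ten classes \emph{admissible}, and call $i_0+4,\dots,i_0+7$ \emph{central}. Rays of central class have admissible targets.

\medskip\noindent{\it Step 2}. We show that $\Lambda$ is comparable to a product measure in the first two reflection points. Put $\br z=1+|z|$ for $z\in\R^2$. Let $W$ be the convex hull of the half-lines of all admissible classes.

Consider $\ga\in\RR$ of admissible class, with first two reflection points $p$ and $q$. The segment $pq$ crosses the marker that bounds the admissible arcs on the side of $A_a$. So $q$ lies below $L_*$ and beyond the line of this marker. Fix a line whose parameters $x$ and $u$ lie strictly between those of the admissible classes and those allowed for the marker. Let $f$ be the signed horizontal distance from this line, positive on $W$. Both $W$ and the marker move away from the line linearly with depth. Hence $f(z)\ge c\br z$ on $W$ and $f(q)\le-c\br q$, so that
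\begin{equation}\label{sep}
C|z-q|\ge f(z)-f(q)\ge c(\br z+\br q)\ge c|z-q|,\qquad z\in W.
\end{equation}
In particular, the directions from $q$ to $W$ lie in a fixed cone of angle less than $\pi$. So there is $c_0>0$ such that any reflection at $q$ from a point of $W$ towards a point of $W$ has $\cos\varphi\ge c_0$.

Let $E$ be the set of rays in $\RR^\circ$ of admissible class for which $\cos\varphi\ge c_0$ at the second reflection. Typical rays of central class are in $E$. We identify a ray of $E$ with the pair $(p,q)$.

We claim that $\omega=\br q/|p-q|$ varies by at most a constant factor along a row of admissible class. Let $\hat x=(x,0)$, let $\psi$ be the angle $\hat xpq$, and let $\Delta$ be the distance from $q$ to the half-line from $p$ through $\hat x$. Then $\Delta\asymp\psi|p-q|$ and $\Delta\le|q-\hat x|\le C\br q$. A point $z$ of this half-line below $L_*$ lies in $W$, so $|z-q|\ge c\br q$ by \eqref{sep}. A point $z$ of it above $L_*$ has $|z-\hat x|\le Cz_2\le C|z-q|$, so $c\br q\le|q-\hat x|\le C|z-q|$. Hence $\Delta\asymp\br q$, and
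\[
\psi\asymp\omega\ge1/\br p .
\]
Now $\psi$ is twice the angle of incidence at $p$. Along the row, $x$ varies by at most $1$, so $\psi$ varies by at most $C/\br p$. This proves the claim.

Let $\bar\omega(p)$ be the supremum of $\omega$ on the row of $p$. If $\theta$ is the direction of the ray reflected at $p$, then $d\xi\asymp\br p\,d\theta$ and $d\theta=\cos\varphi\,d\ell(q)/|p-q|$. Define
\[
\rho(dp)=m(p)\br p\,\bar\omega(p)\,d\ell(p),\qquad\kappa(dq)=d\ell(q)/\br q .
\]
By \eqref{dens} and the claim,
\begin{equation}\label{prod}
cN^{-1}\rho\times\kappa\le\Lambda\le C\rho\times\kappa\quad\text{on }E .
\end{equation}

For $G\subset E$ write $G_q=\{p:(p,q)\in G\}$. Put
\[
T(q)=\rho(E_q),\qquad B(q)=\rho\{p\in E_q:(p,q)\text{ is bad}\}.
\]
We write $T(\ga)$ and $B(\ga)$ for the values at $q(\ga)$. By \eqref{prod}, $\int T\,d\kappa\le CN$ and $\int B\,d\kappa\le CNe^{-N}$. The first bound gives
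\begin{equation}\label{small}
\rho(G_q)\le CN^{-2}T(q)\text{ for all }q\quad\Longrightarrow\quad\Lambda(G)\to0 .
\end{equation}
By the second, the rays of $E$ with $B>e^{-N/2}T$ have measure at most $CNe^{-N/2}$. So typical $\ga\in E$ satisfy
\begin{equation}\label{clean}
0<T(\ga)<\infty,\qquad B(\ga)\le e^{-N/2}T(\ga).
\end{equation}

\medskip\noindent{\it Step 3}. We record what Lemma \ref{X} says about rows. A row \emph{spans} $q\in A_a$ if it contains rays $\ga_1,\ga_2\in\RR^\circ$ with $q(\ga_1)\le q\le q(\ga_2)$.

\medskip
(X) \emph{Let a good ray in $\RR$ of central class have reflection points $p,q,s$. Let $r$ lie strictly between $p$ and $s$, and suppose that the row of $r$ spans $q$. Then $(r,q)\in E$. If this ray is good, its last reflection lies between $p$ and $s$.}
\medskip

Indeed, $r$ sees $q$ by Lemma \ref{X}. By (S2) at $r$, the corresponding ray lies between $\ga_1$ and $\ga_2$ in the row, so it is in $\RR^\circ$. By (S2) at $q$, the direction to $r$ is between the directions to $p$ and $s$, which are mirror images of each other. So the ray $(r,q)$ has a smaller angle of incidence than $(p,q)$, and it is in $E$. Its reflected direction is also between the directions to $p$ and $s$. By (S2) this direction cannot lead to the sky, and any wall point it leads to is between $p$ and $s$. This proves (X).

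Next we show that many rows span the same stretch. Fix $j\ne0$. Let $P_j(\ga)$ be the set of wall points whose rows have the class of $\ga$ and span both $q(\ga)$ and $q(S^j\ga)$. Then
\begin{equation}\label{persist}
\rho(P_j(\ga))\ge N^{-2}T(\ga)\quad\text{for typical }\ga\in E .
\end{equation}
To see this, fix $q$ and a class. Consider the rays $\ga=(p,q)\in E$ of this class with $S^j\ga\in\RR^\circ$. Rank them by how far $q(S^j\ga)$ lies from $q$ in the order of $A_a$. The set $P_j(\ga)$ contains the first reflection points of all those that reach at least as far as $\ga$. So, for any $t$, those with $\rho(P_j(\ga))<t$ have $\rho$ measure at most $t$. Now apply \eqref{small}.

\medskip\noindent{\it Step 4}. Write $T\lesssim T'$ if $T\le N^AT'$ for a constant $A$. We prove that, for each fixed $j$ and typical $\ga$ of central class,
\begin{equation}\label{const}
T(S^j\ga)\lesssim T(\ga)\lesssim T(S^j\ga).
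\end{equation}

We first prove the weaker bound
\begin{equation}\label{weak}
T(S^j\ga)\lesssim T(\ga)+T(S\ga).
\end{equation}
We may assume that $j\ne0,1$. Apply \eqref{persist} at $S^j\ga$. It gives a set $P$ with $\rho(P)\ge N^{-2}T(S^j\ga)$, whose rows have the class of $\ga$ and span both $q(\ga)$ and $q(S\ga)$. The types of $\ga$ and $S\ga$ have opposite signs. So their third reflections lie in other arcs, on opposite sides of their common first reflection point $p$. Every $r\in P\setminus\{p\}$ lies between $p$ and one of these two points. By (X), $r$ belongs to $E_{q(\ga)}$ or to $E_{q(S\ga)}$. This gives \eqref{weak}.

Next, fix $A$ and $\sigma=\pm1$. We claim that for typical $\ga$ of central class and type $\pm3$,
\begin{equation}\label{next}
T(S^{2\sigma}\ga)\le N^AT(\ga)\quad\Longrightarrow\quad T(S^\sigma\ga)\ge N^{-2}T(\ga).
\end{equation}
We treat type $-3$. For type $3$, reverse the signs of the types and the order of $p$ and $p'$ below. Fix a central class $i$. Let $G$ be the set of rays $\ga$ of this class and type that violate \eqref{next}, and for which all $S^l\ga$ with $|l|\le2$ lie in $E$, are good, and satisfy \eqref{clean}. We must show that $\Lambda(G)\to0$.

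Take $\ga=(p,q)$ and $\ga'=(p',q)$ in $G$ with $p<p'$. The ray $S^\sigma\ga$ has positive type, and $S^{2\sigma}\ga'$ has type $-2$. The points $q_1=q(S^\sigma\ga)$ and $q_2=q(S^{2\sigma}\ga')$ lie on the same side of $q$. There are two cases.

Suppose that $q_2$ lies between $q$ and $q_1$, or equals $q_1$. Then the row of $p$ spans $q_2$. Apply (X) to $S^{2\sigma}\ga'$ with $r=p$. It shows that $(p,q_2)\in E$, and that this ray can be good only if its type is $-2$. But it lies between $\ga$ and $S^\sigma\ga$ in its row, so its type is $-3$ or positive. Hence it is bad. For fixed $p'$, the points $p$ in this case have $\rho$ measure at most
\[
B(q_2)\le e^{-N/2}N^AT(q).
\]

Otherwise $q_1$ lies between $q$ and $q_2$, and the row of $p'$ spans $q_1$. Apply (X) to $S^\sigma\ga$ with $r=p'$. It shows that $p'\in E_{q_1}$. For fixed $p$, the points $p'$ in this case have $\rho$ measure at most $T(q_1)<N^{-2}T(q)$.

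The measure $\rho$ has no atoms. Integrating over the pairs $p<p'$, we get
\[
\tfrac12\rho(G_q)^2\le\big(e^{-N/2}N^A+N^{-2}\big)T(q)\,\rho(G_q).
\]
Now \eqref{small} proves \eqref{next}.

Let $\ga$ be typical, of central class and type $-3$, so that $S\ga$ has type $3$. Put $T_j=T(S^j\ga)$ and $T_*=T_0+T_1$. By \eqref{weak}, $T_j\lesssim T_*$ for each fixed $j$. One of $T_0,T_1$ is at least $T_*/2$. Applying \eqref{next} to the corresponding ray shows that the other is $\gtrsim T_*$. Applying \eqref{next} to both rays then gives $T_{-1},T_2\gtrsim T_*$. So $T_j\lesssim T_l$ for each fixed $j$ and $l=-1,0,1,2$. These four values of $l$ cover all types, and \eqref{const} follows.

\medskip\noindent{\it Step 5}. We derive a contradiction. By Step 1, for arbitrarily large $N$ there is $\ga\in\RR$ of class $i=i_0+4$ and type $3$ such that the rays
\[
\ga,\qquad\zeta=K\ga,\qquad\ga'=KS^2\zeta,\qquad\zeta'=KS^2\ga,
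\]
and their shifts by $S^j$, $0\le j\le7$, have all the typical properties above. The four rays have the central classes $i$, $i+3$, $i+1$, $i+2$, in this order. By \eqref{flip} and \eqref{const}, the values of $T$ at all these rays agree up to a fixed power of $N$. By \eqref{mono} and \eqref{flip},
\begin{equation}\label{order}
q(\ga)=q(\zeta)<q(S^2\zeta)=q(\ga'),\qquad q(\zeta)=q(\ga)<q(S^2\ga)=q(\zeta').
\end{equation}

Choose $l\in\{1,\dots,4\}$ such that $S^l\ga'$ has type $-2$. Its first and last reflections lie in $A_{i+1}$ and $A_{i-1}$. No good ray of class $i$ has its last reflection between them. So, by (X), every row of class $i$ that spans $q(S^l\ga')$ has a bad ray of $E$ there. If $q(S^l\ga')$ belonged to $[q(\ga),q(S^7\ga)]$, we would get
\[
B(S^l\ga')\ge\rho(P_7(\ga))\ge N^{-2}T(\ga)\gtrsim T(S^l\ga'),
\]
contrary to \eqref{clean}. Since $q(S^l\ga')>q(\ga)$, it follows that
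\begin{equation}\label{beyond}
q(S^7\ga)<q(S^l\ga')<q(S^7\ga').
\end{equation}

Now choose $j\in\{3,\dots,6\}$ such that $S^j\ga$ has type $2$. Its first and last reflections lie in $A_i$ and $A_{i+2}$. The same argument, with the rows of class $i+1$, shows that $q(S^j\ga)$ is not in $[q(\ga'),q(S^7\ga')]$. By \eqref{beyond} it is not to the right of this interval. Hence
\[
q(S^3\ga)\le q(S^j\ga)<q(\ga').
\]

The classes of $\zeta$ and $\zeta'$ also differ by one, and $q(\zeta)<q(\zeta')$. The same reasoning, with the types $2$ and $-2$ exchanged, gives $q(S^3\zeta)<q(\zeta')$. Together with \eqref{order}, these inequalities yield
\[
q(S^3\ga)<q(\ga')=q(S^2\zeta)<q(S^3\zeta)<q(\zeta')=q(S^2\ga).
\]
This contradicts \eqref{mono}.
\end{proof}

\end{document}
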